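# Two applications of Fatou's lemma: a short proof of the Xu–Berger limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu and Berger found the exact asymptotics of the best approximation of a probability measure on the line by $n$ atoms of equal weight, in the $L^r$-Kantorovich distance, when the quantile function is absolutely continuous. We prove their theorem at full strength by applying Fatou's lemma twice to explicit step functions. No smoothing, stability estimate or truncation is needed. We also give short proofs of their optimality conditions and general rate bounds, and show that for $r>1$ their hypothesis is necessary for the rate $1/n$.

## 1. Statements and background

Fix $1\le r<\infty$ and a probability measure $\mu$ on $\mathbb R$ with finite $r$-th moment. Let $F$ be its distribution function and let
$$f(t)=\sup\{x:F(x)\le t\},\qquad 0<t<1,$$
be its quantile function. Then $f$ is non-decreasing and right-continuous, lies in $L^r(0,1)$, and has law $\mu$ under Lebesgue measure $\lambda$. The Kantorovich (Wasserstein) distance $d_r$ between two measures is the $L^r(0,1)$ distance between their quantile functions.

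The *inverse measure* $\nu$ on $(0,1)$ is defined by $\nu((a,b])=f(b)-f(a)$. By Lebesgue's theorem, $f$ has a finite derivative $f'\ge0$ almost everywhere, and $f'=d\nu/d\lambda$ if $\nu\ll\lambda$.

Define the optimal error and the error of the midpoint quantiles by
$$e_n=\min_{x_1\le\dots\le x_n}d_r\Big(\frac1n\sum_{i=1}^n\delta_{x_i},\mu\Big),\qquad 
\hat e_n=d_r\Big(\frac1n\sum_{i=1}^n\delta_{f(\frac{2i-1}{2n})},\mu\Big),$$
and put
$$\kappa=\Big(\int_{-1/2}^{1/2}|s|^r\,ds\Big)^{1/r}=\frac1{2(r+1)^{1/r}}.$$

**Theorem 1** (Xu–Berger [XB, Theorem 5.15]). *If $\nu\ll\lambda$, then*
$$\lim_{n\to\infty}ne_n=\lim_{n\to\infty}n\hat e_n=\kappa\,\|f'\|_r\in[0,\infty].$$
*In particular, if also $f'\in L^r$ and $\mu$ is not a point mass, then $\hat e_n/e_n\to1$: the midpoint quantiles are asymptotically best.*

The other central result of [XB] describes the best approximations with prescribed weights. For $x_1\le\dots\le x_n$ and a probability vector $p$, write $\delta_x^p=\sum_ip_i\delta_{x_i}$, $P_0=0$ and $P_i=p_1+\dots+p_i$.

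**Theorem 2** ([XB, Theorem 5.5]). *Given $p$, the minimum of $d_r(\delta_x^p,\mu)$ over $x_1\le\dots\le x_n$ is attained. Such an $x$ is optimal if and only if, for every $i$ with $p_i>0$, the point $x_i$ minimizes*
$$\varphi_i(c)=\int_{P_{i-1}}^{P_i}|f(t)-c|^r\,dt .$$
*For $r>1$ this minimizer is unique. For $r=1$ the minimizers form the interval $[f(m_i-),f(m_i)]$, where $m_i=(P_{i-1}+P_i)/2$.*

### Previous proofs

The proof of Theorem 1 in [XB] has four steps.

1. It treats $f\in C^1[0,1]$ by Riemann sums and a perturbation estimate for the optimal atoms.
2. It proves a stability inequality for the rescaled error, uniform in $n$, and approximates $f$ by $C^1$ quantile functions.
3. It handles $f'\notin L^r$ by truncation.
4. It repeats the approximation for the midpoint quantiles.

Bencheikh and Jourdain recovered the theorem in the first version of their paper [BJ1, Theorem 2.4]. They also obtained the corresponding lower bound for arbitrary $\mu$, expressed through the density of its absolutely continuous part. Their final version [BJ] states these results without proof. I know [BJ1] only through that account, so the detailed comparison here is with [XB]. Quattrocchi [Q] quotes the theorem from [XB]. I know of no other proof.

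### What is new

The contribution is the proof of Theorem 1 in Section 3. We write $ne_n$ and $n\hat e_n$ as the $L^r$ norms of two step functions. Both converge to $\kappa f'$ wherever $f$ is differentiable, and both are dominated by the rescaled oscillation of $f$. Fatou's lemma then gives both bounds with the exact constant.

This replaces all four steps above. The argument uses only Lebesgue's theorem, Jensen's inequality and Fatou's lemma. It treats all $r\ge1$ together and never compares the optimal atoms with the midpoint quantiles. It also gives the lower bound for arbitrary $\mu$ at no extra cost.

The tools are classical. Applying Fatou's lemma to "majorant minus function" is the usual proof of dominated convergence with varying majorants [P]. That theorem has been combined with Lebesgue differentiation elsewhere in quantization theory, for example in [KL].

Sections 2 and 3 contain the complete proofs of Theorems 2 and 1. Section 4 is a supplement. It reproves the other main results of [XB] on constrained approximation and adds a converse to Theorem 1. No result of [XB] or [BJ] is used in any proof.

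## 2. Proof of Theorem 2

We minimize on each interval separately, as in [XB] and [BJ, Section 1]. The quantile function of $\delta_x^p$ equals $x_i$ on $(P_{i-1},P_i)$, so
$$d_r(\delta_x^p,\mu)^r=\sum_i\varphi_i(x_i).$$

Let $p_i>0$. The function $\varphi_i$ is finite and convex, and tends to $\infty$ as $|c|\to\infty$. It therefore has a minimizer, which is unique for $r>1$ by strict convexity.

Every minimizer lies between $f(P_{i-1}+)$ and $f(P_i-)$, because moving $c$ from outside this range to its nearest endpoint strictly decreases the integrand. Hence minimizers chosen separately for the different $i$ are automatically in non-decreasing order. Atoms of weight zero can be inserted without disturbing that order. So all terms of the sum can be minimized at once, which proves existence and the characterization.

Now let $r=1$, and write $(P_{i-1},P_i)=(m-h,m+h)$. Pairing the points $m\pm s$ gives
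$$\int_{m-h}^{m+h}|f-c|=\int_0^h\big(|f(m+s)-c|+|c-f(m-s)|\big)\,ds\ \ge\ \int_0^h\big(f(m+s)-f(m-s)\big)\,ds. \tag{1}$$
Equality holds exactly when $f(m-s)\le c\le f(m+s)$ for almost every $s$, that is, when $f(m-)\le c\le f(m)$. ∎

## 3. Proof of Theorem 1

Divide $(0,1)$ into the $n$ *cells* $[\frac{i-1}n,\frac in)\cap(0,1)$. For a cell $J$, let $\|g\|_J=(n\int_J|g|^r)^{1/r}$ be the normalized $L^r$ norm. Define three step functions by their values on each cell $J$, with $m$ the midpoint of $J$:
$$A_n=n\min_c\|f-c\|_J,\qquad B_n=n\,\|f-f(m)\|_J,\qquad C_n=n\Big(\sup_Jf-\inf_Jf\Big).$$
Here $C_n$ may be infinite on the two outer cells. By the definitions and Theorem 2,
$$0\le A_n\le B_n\le C_n,\qquad \int_0^1A_n^r=(ne_n)^r,\qquad \int_0^1B_n^r=(n\hat e_n)^r .$$

**Pointwise limits.** At every point $t$ where $f$ is differentiable, hence almost everywhere,
$$A_n(t)\to\kappa f'(t),\qquad B_n(t)\to\kappa f'(t),\qquad C_n(t)\to f'(t). \tag{2}$$

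To see this, let $\ell$ be the tangent line to $f$ at $t$, and let $J$ be the cell containing $t$. With $\ell$ in place of $f$, the three quantities are exactly $\kappa f'(t)$, $\kappa f'(t)$ and $f'(t)$. For the first one, note that $c\mapsto\|\ell-c\|_J$ is convex and symmetric about $\ell(m)$, and so is smallest there. By the triangle inequality, replacing $\ell$ by $f$ changes each quantity by at most $2n\sup_J|f-\ell|$. This tends to $0$ by the definition of the derivative, since $J$ lies within distance $1/n$ of $t$.

**Lower bound.** Put $I=\int_0^1(f')^r$. By (2) and Fatou's lemma applied to $A_n^r$,
$$\liminf_{n\to\infty}\,(ne_n)^r\ \ge\ \kappa^rI. \tag{3}$$
Since $e_n\le\hat e_n$, this proves the theorem if $I=\infty$.

**Upper bound.** Let $I<\infty$. Since $\nu\ll\lambda$, the value of $C_n$ on a cell $J$ is $n\int_Jf'$, the mean of $f'$ over $J$. Jensen's inequality therefore gives $\int_0^1C_n^r\le I$. By (2) and Fatou's lemma applied to $C_n^r-B_n^r\ge0$,
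$$I-\kappa^rI\ \le\ \liminf_{n\to\infty}\int_0^1(C_n^r-B_n^r)\ \le\ I-\limsup_{n\to\infty}\,(n\hat e_n)^r .$$
Thus $\limsup(n\hat e_n)^r\le\kappa^rI$. Together with (3) and $e_n\le\hat e_n$, this proves both limits.

Finally, if $\mu$ is not a point mass, then $\int_0^1f'=\nu((0,1))>0$. So $0<I<\infty$, and $\hat e_n/e_n\to1$. ∎

**Remark.** Absolute continuity was used only for the upper bound. Thus (3) holds for every $\mu$ with finite $r$-th moment. This is the quantile version of the Bencheikh–Jourdain lower bound.

## 4. Supplement

Throughout this section, $\mu$ is any probability measure with finite $r$-th moment.

### 4.1 The universal lower bound and a converse

Let $\psi(t)=\operatorname{dist}(t,\mathbb Z)$ and $S_n=ne_n+(n+1)e_{n+1}$.

**Theorem 3.**

(a) *For every $n$, $S_n\ge\int\psi\,d\nu$. In particular, $\limsup ne_n>0$ unless $\mu$ is a point mass.*

(b) *If $r>1$ and $\nu\not\ll\lambda$, then $S_n\to\infty$. Consequently, for $r>1$,*
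$$e_n=O(1/n)\quad\Longleftrightarrow\quad \nu\ll\lambda\ \text{ and }\ f'\in L^r(0,1).$$

The second sentence of (a) is [XB, Theorem 5.20], whose proof also compares consecutive values of $n$. The inequality in (a), with an extra factor $\frac12$ on the right, is [BJ1, Lemma 1.4]. Identity (4) below is a local form of a formula for the case $r=1$ in [BJ, Section 1].

For $r>1$, part (b) closes the gap between the necessary and the sufficient condition for order one in [BJ, Table 1]. It also answers the case $d=1<p$ of the example question in [Q, open question (3)]. As a statement about functions, the equivalence belongs to the classical saturation theory of piecewise constant approximation (see [DL, Chapter 12]), and I claim only the short derivation.

*Proof.* Let $J$ be a cell with midpoint $m$, and let $h=1/(2n)$. Since $f(m+s)-f(m-s)=\nu((m-s,m+s])$, formula (1) and Tonelli's theorem give
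$$\min_c\int_J|f-c|=\int_J(h-|t-m|)\,d\nu(t)=\frac1n\int_J\psi(nt)\,d\nu(t). \tag{4}$$

Let $K\subset(0,1)$ be compact and non-empty, and put $K_n=\{t\in(0,1):\operatorname{dist}(t,K)\le1/n\}$. Let $q_n$ be constant on each cell and satisfy $\|f-q_n\|_r=e_n$. Summing (4) over the cells that meet $K$ and using Hölder's inequality, we get
$$\int_K\psi(nt)\,d\nu(t)\le n\int_{K_n}|f-q_n|\le ne_n\,\lambda(K_n)^{1-1/r}.$$
Now $\psi(t)\le\psi(nt)+\psi((n+1)t)$ and $K_{n+1}\subset K_n$. Hence
$$\int_K\psi\,d\nu\le S_n\,\lambda(K_n)^{1-1/r}. \tag{5}$$

For (a), use $\lambda(K_n)\le1$ and let $K$ increase to $(0,1)$. Since $\psi>0$ on $(0,1)$, the integral $\int\psi\,d\nu$ vanishes only if $f$ is constant.

For (b), inner regularity gives a compact $K$ with $\lambda(K)=0<\nu(K)$. The left side of (5) is then positive while $\lambda(K_n)\to0$, so $S_n\to\infty$. The equivalence now follows from Theorem 1. ∎

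The restriction $r>1$ in (b) is needed. For $r=1$, identity (4) gives $ne_n\le\frac12\nu((0,1))$, which is finite for every $\mu$ of bounded support.

### 4.2 General upper bounds

**Theorem 4** ([XB, Theorem 5.21]). *If $\mu$ has a finite moment of order $\rho>r$, then $e_n=o(n^{1/\rho-1/r})$. If $\mu$ has bounded support, then $e_n=O(n^{-1/r})$.*

*Proof.* The function $g=\operatorname{sgn}(f)|f|^r$ is non-decreasing and integrable, and
$$|f(t)-f(u)|^r\le2^{r-1}|g(t)-g(u)|.$$
This follows from superadditivity of $x^r$ on $[0,\infty)$ when $f(t)$ and $f(u)$ have the same sign, and from convexity otherwise.

Let $h=1/(2n)$, $m_i=(2i-1)h$ and $T_n=(0,h)\cup(1-h,1)$. Since $g$ is monotone,
$$2^{1-r}\hat e_n^{\,r}\le\int_0^h\sum_{i=1}^n\big(g(m_i+s)-g(m_i-s)\big)\,ds\le\int_0^h\big(g(m_n+s)-g(m_1-s)\big)\,ds\le\int_{T_n}|f|^r .$$
We have $\lambda(T_n)=1/n$, so the last integral is $O(1/n)$ if $f$ is bounded. If $f\in L^\rho$, Hölder's inequality bounds it by
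$$n^{r/\rho-1}\Big(\int_{T_n}|f|^\rho\Big)^{r/\rho}=o(n^{r/\rho-1}).\qquad∎$$

### 4.3 Prescribed locations

**Theorem 5** ([XB, Theorem 5.1]). *Fix $x_1\le\dots\le x_n$ and put $y_i=(x_i+x_{i+1})/2$ for $i<n$. The minimum of $d_r(\delta_x^p,\mu)$ over $p$ is attained, and $p$ is optimal if and only if*
$$F(y_i-)\le P_i\le F(y_i)\qquad\text{for all } i<n\text{ with }x_i<x_{i+1}. \tag{6}$$

*Proof.* We use the classical nearest-point bound (cf. [GL, Lemma 3.1]). Let $X=\{x_1,\dots,x_n\}$, and let $q$ be the quantile function of $\delta_x^p$. Since $q$ takes values in $X$,
$$d_r(\delta_x^p,\mu)^r=\int_0^1|f-q|^r\ \ge\ \int_0^1\operatorname{dist}(f,X)^r .$$
Equality holds exactly when $q(t)$ is a point of $X$ nearest to $f(t)$ for almost every $t$. A point of $X$ is nearest to $f(t)$ exactly when no midpoint $y_i$ with $x_i<x_{i+1}$ lies strictly between the two.

For each such $i$, we have $q<y_i$ on $(0,P_i)$ and $q>y_i$ on $(P_i,1)$. So equality holds if and only if, for each such $i$, $f\le y_i$ a.e. on $(0,P_i)$ and $f\ge y_i$ a.e. on $(P_i,1)$. Since $f$ is non-decreasing with law $\mu$, this is (6). The choice $P_i=F(y_i)$ for all $i<n$ satisfies (6), so the lower bound is attained. ∎

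## References

[BJ] O. Bencheikh and B. Jourdain, *Approximation rate in Wasserstein distance of probability measures on the real line by deterministic empirical measures*, J. Approx. Theory 274 (2022); arXiv:2012.09729.

[BJ1] First version of [BJ], arXiv:2012.09729v1 (2020). Cited as reported in the introduction of [BJ].

[DL] R. A. DeVore and G. G. Lorentz, *Constructive Approximation*, Springer, 1993.

[GL] S. Graf and H. Luschgy, *Foundations of Quantization for Probability Distributions*, Lecture Notes in Mathematics 1730, Springer, 2000.

[KL] W. Kreitmeier and T. Linder, *High-resolution scalar quantization with Rényi entropy constraint*, arXiv:1008.1744.

[P] J. W. Pratt, *On interchanging limits and integrals*, Ann. Math. Statist. 31 (1960), 74–77.

[Q] F. Quattrocchi, *Asymptotics for optimal empirical quantization of measures*, arXiv:2408.12924.

[XB] C. Xu and A. Berger, *Best finite constrained approximations of one-dimensional probabilities*, J. Approx. Theory 244 (2019), 1–36; arXiv:1704.07871.
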